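\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\tp}{{\mathsf T}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Canonical connections on torus bundles]{Torus bundles over curves
and counterexamples to the Chen--Nie conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conjecture of Chen and Nie on canonical connections with constant
holomorphic sectional curvature is shown to fail in every complex
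dimension $n\geq 3$, for a one-parameter family of connections which
includes two Gauduchon connections. The problem is then solved, for all
the canonical connections, on torus bundles over curves with fibrewise
translation invariant metrics. In particular, the Levi-Civita and Bismut
cases of the conjecture are proved for these manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a conjecture of Chen and Nie \cite{ChenNie}. Let
$(M,g,J)$ be a Hermitian manifold of complex dimension $n$, and let
$\nabla^c$, $\nabla^b$ and $\nabla^g$ be its Chern, Bismut and Levi-Civita
connections. The \emph{canonical connections} of $M$ are the metric
connections
\begin{equation}\label{e:Drs}
D^r_s=(1-s)\Bigl(\frac{1+r}{2}\nabla^c+\frac{1-r}{2}\nabla^b\Bigr)
      +s\nabla^g,\qquad r,s\in\R.
\end{equation}
Those with $s=0$ are the Gauduchon connections \cite{Gauduchon}. Two
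numbers will be attached to $D^r_s$:
\begin{equation}\label{e:kappa}
t=1-r+rs,\qquad \kappa=\frac{t^2+s^2}{4}.
\end{equation}
Thus $\kappa$ is $0$ for $\nabla^c$, $\frac12$ for $\nabla^g$ and $1$ for
$\nabla^b$. The locus $\kappa=1$ is known as the Chen--Nie curve.

If $g$ is K\"ahler these connections coincide, and their holomorphic
sectional curvature is constant only on complex space forms. The standard
Hopf manifolds are not K\"ahler, and they have zero holomorphic sectional
curvature whenever $\kappa=1$. The conjecture (see
\cite[Conjecture 5]{ChenZheng1} or \cite[Conjecture 7]{Zheng}) asserts
that no other value of $\kappa$ has to be set apart:

\medskip

\emph{Let $M$ be a compact Hermitian manifold on which $D^r_s$ has constant
holomorphic sectional curvature $c$. If $c\ne0$, then $g$ is K\"ahler. If
$c=0$ and $\kappa\ne1$, then $D^r_s$ is flat.}

\medskip

For $n=2$ this is a theorem of Chen and Nie \cite{ChenNie}, which extends
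the results in \cite{BalasGauduchon,SatoSekigawa,ADM} on the Chern and
Levi-Civita connections. In higher dimension most of the progress concerns
the Chern connection. For it, the case $c\ne0$ has been completed by Wang
and Zheng \cite{WangZheng}, and the case $c=0$ holds for $n=3$
\cite{ChenZheng4}, while Qin and Tian \cite{QinTian} have given
counterexamples with $c=0$ for $n\geq7$. For the remaining connections the
published results known to us all support the conjecture. They treat
certain nilmanifolds and manifolds with parallel Bismut torsion
\cite{ChenZheng1}, locally conformally K\"ahler manifolds
\cite{ChenZheng2,ChenLi}, and Lie algebras with an abelian ideal of
codimension two \cite{ChenZheng3}.

\medskip

It will be shown here that \emph{the conjecture is false in every dimension
$n\geq3$, for every canonical connection with $\kappa=\frac12$ and
$t\ne1$} (Theorem \ref{t:counterexample}). This includes the Gauduchon
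connections with $r=1\pm\sqrt2$, and the bound on $n$ is optimal. The
manifolds involved are the warped tori of Borisov, Salamon and Viaclovsky
\cite{BSV}, and the verification is short.

These tori are fibred over a curve, as are the Hopf surface and the Iwasawa
manifold, so it is natural to ask whether such fibrations produce still
more exceptional connections. Most of the paper is needed to answer this
question. The metrics considered are invariant under translations along
the fibres, but they may vary arbitrarily along the base, and so may the
complex structure of the fibres. It will be proved that \emph{in this class
non-K\"ahler metrics of constant holomorphic sectional curvature exist
exactly for $\kappa=0$, $\frac12$ and $1$, and that they are then flat for
$\nabla^c$, $\nabla^g$ and $\nabla^b$ respectively} (Theorem
\ref{t:classification} and Corollary \ref{c:values}). The Levi-Civita and
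Bismut cases of the conjecture follow for this class. For general compact
Hermitian manifolds these two cases are not settled here.

Section 2 recalls how the holomorphic sectional curvature depends on the
connection. In Section 3 its constancy on a torus bundle is turned into a
system of matrix equations on the base, which is solved in Section 4. The
counterexamples appear in Section 5, which can be read without Section 4 up
to the end of the proof of Theorem \ref{t:counterexample}.

\section{Canonical connections}

Tensors and connections will be extended complex linearly. For vectors
$X,Y$ of type $(1,0)$ put $\langle X,Y\rangle=g(X,\bar Y)$. The holomorphic
sectional curvature $H^D$ of a metric connection $D$, with curvature
$R^D(x,y)=[D_x,D_y]-D_{[x,y]}$, is defined by
\[
H^D(X)\,|X|^4=g\bigl(R^D(X,\bar X)X,\bar X\bigr).
\]
Let $T$ and $R^c$ be the torsion and the curvature of $\nabla^c$. Recall
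that $T(X,Y)$ has type $(1,0)$ and that $T(X,\bar Y)=0$. The Koszul formula
\[
2g\bigl(\nabla^g_xy-\nabla^c_xy,z\bigr)
 =-g(T(x,y),z)+g(T(y,z),x)-g(T(z,x),y)
\]
gives $\nabla^g=\nabla^c+\gamma+\beta$. Here $\gamma$ and $\beta$ are real
$1$-forms with values in the skew-symmetric endomorphisms, which
respectively commute and anticommute with $J$, and they are determined by
\begin{equation}\label{e:gammabeta}
\begin{aligned}
\gamma_XY&=-\tfrac12T(X,Y),\qquad&
 \langle\gamma_{\bar X}Y,Z\rangle&=\tfrac12\langle Y,T(X,Z)\rangle,\\
\beta_XY&=0,&
 g(\beta_{\bar X}Y,Z)&=\tfrac12\langle T(Y,Z),X\rangle,
\end{aligned}
\end{equation}
for $X,Y,Z$ of type $(1,0)$. Moreover $\nabla^b=\nabla^c+2\gamma$
\cite{Gauduchon}, so \eqref{e:Drs} becomes
\begin{equation}\label{e:ts}
D^r_s=\nabla^c+t\gamma+s\beta .
\end{equation}

For $X$ of type $(1,0)$, let $\tau_X$ be the $(1,0)$-form given by
$\tau_X(Y)=\langle T(X,Y),X\rangle$. The formula below is known (see
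\cite{ChenNie,ChenZheng1}); its proof is included to fix the
normalizations.

\begin{lemma}\label{l:H}
For $D=D^r_s$ and any nonzero $X$ of type $(1,0)$,
\[
H^D(X)\,|X|^4=\langle R^c(X,\bar X)X,X\rangle-\kappa\,|\tau_X|^2 .
\]
In particular, $H^D$ depends on $(r,s)$ only through $\kappa$.
\end{lemma}

\begin{proof}
Let $\Lambda=t\gamma+s\beta$. As $T(X,\bar X)=0$,
\[
R^D(X,\bar X)=R^c(X,\bar X)+(\nabla^c_X\Lambda)_{\bar X}
 -(\nabla^c_{\bar X}\Lambda)_X+[\Lambda_X,\Lambda_{\bar X}].
\]
Apply this to $X$ and pair the result with $\bar X$. The tensor
$\nabla^c\Lambda$ is obtained from $\nabla^cT$ by the formulas
\eqref{e:gammabeta}, so the second and third summands give zero by the
skew-symmetry of $T$. Also $\Lambda_XX=0$, so the commutator gives
\[
g(\Lambda_X\Lambda_{\bar X}X,\bar X)=-|\Lambda_{\bar X}X|^2 .
\]
Finally, $\gamma_{\bar X}X$ and $\beta_{\bar X}X$ have different types, and
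both have norm $\frac12|\tau_X|$.
\end{proof}

\section{Structure equations}

A \emph{Hermitian torus bundle over a curve} will mean a compact connected
Hermitian manifold $M$, of dimension $n=k+1$, with a holomorphic submersion
$\pi:M\rightarrow C$ onto a Riemann surface which satisfies the following
condition. Each point of $C$ has a neighbourhood $U$ such that the torus
$\R^{2k}/\Z^{2k}$ acts freely on $\pi^{-1}(U)$ by holomorphic isometries,
with the fibres of $\pi$ as orbits. Then $\pi$ is a Riemannian submersion
for a unique conformal metric on $C$, whose Gauss curvature will be denoted
by $K$.

\medskip

\emph{In this section and the next one, $M$ is such a bundle and
$n\geq3$.}

\medskip

Over a small open set of $C$, take a unitary coframe
$\theta^0,\theta^1,\ldots,\theta^k$ of $(1,0)$-forms invariant under the
torus, with $\theta^0$ pulled back from $C$. Let $e_0,\ldots,e_k$ be the
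dual frame and let $\theta$ be the column with entries
$\theta^1,\ldots,\theta^k$. Vertical vectors of type $(1,0)$ are identified
with columns in $\C^k$. For a matrix $N$, its transpose and its conjugate
transpose are written $N^\tp$ and $N^*$, and $|N|^2=\tr NN^*$.

The torus being abelian, $d\theta$ vanishes on pairs of vertical vectors,
and it has no part of type $(0,2)$ because $J$ is integrable. Hence
\begin{equation}\label{e:structure}
d\theta^0=-\alpha_0\wedge\theta^0,\qquad
d\theta=-\alpha\wedge\theta
 +\theta^0\wedge\bigl(\psi\theta+\phi\bar\theta+F\bar\theta^0\bigr).
\end{equation}
All the coefficients here are defined on the base: $\alpha_0$ is an
imaginary $1$-form, $\alpha$ is a skew-Hermitian matrix of $1$-forms (fixed
by the terms in $\bar\theta^0\wedge\theta^j$), $\psi$ and $\phi$ are
$k\times k$ matrices of functions, and $F$ is a column of functions. Write
\[
\phi=S+A,\qquad S^\tp=S,\qquad A^\tp=-A,
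\]
and
\[
d\alpha_0=K\,\theta^0\wedge\bar\theta^0,\qquad
d\alpha+\alpha\wedge\alpha=\Theta\,\theta^0\wedge\bar\theta^0 .
\]
Let $\cD$ be the covariant differential defined by $\alpha_0$ and $\alpha$:
\[
\cD\psi=d\psi+[\alpha,\psi]-\alpha_0\psi,\quad
\cD\phi=d\phi+\alpha\phi+\phi\alpha^\tp-\alpha_0\phi,\quad
\cD F=dF+\alpha F .
\]
Its two components will be indicated by primes, as in
$\cD\psi=\psi'\theta^0+\psi''\bar\theta^0$. Differentiation of the second
equation in \eqref{e:structure} gives
\[
\theta^0\wedge\bar\theta^0\wedge\Theta\theta
=-\theta^0\wedge\bar\theta^0\wedge
 \bigl(\psi''\theta+\phi''\bar\theta
  +\phi\bar\psi\bar\theta+\phi\bar\phi\theta\bigr),
\]
that is,
\begin{equation}\label{e:bianchi}
\Theta=-\psi''-\phi\bar\phi,\qquad \phi''=-\phi\bar\psi .
\end{equation}

Put $b=\phi\bar\theta+F\bar\theta^0$, a column of $(0,1)$-forms. The
skew-Hermitian matrix
\begin{equation}\label{e:chern}
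\omega=\begin{pmatrix}\alpha_0&-b^*\\ b&\alpha\end{pmatrix}
\end{equation}
defines a connection by $\nabla e_i=\sum_j\omega_{ji}e_j$. By
\eqref{e:structure}, the horizontal and vertical components of its torsion
are
\begin{equation}\label{e:torsion}
-b^*\wedge\theta\qquad\text{and}\qquad\theta^0\wedge\psi\theta .
\end{equation}
Both have type $(2,0)$, so this is the Chern connection. Thus $b$ is the
vertical part of $\nabla^ce_0$, and $\psi$ is the vertical block of
$T(e_0,\cdot)$. It follows that the functions $|S|$, $|A|$, $|\psi|$, $|F|$
and the $1$-form $(\tr\psi)\theta^0$ do not depend on the coframe, and are
defined on the whole of $C$.

For $V\in\C^k$ write
\[
q(V)=\langle S\bar V,V\rangle,\qquad h(V)=\langle\psi V,V\rangle .
\]

\begin{proposition}\label{p:system}
Assume that $D^r_s$ has constant holomorphic sectional curvature $c$. Then,
for any $V\in\C^k$:
\begin{gather}
|q(V)|^2-\kappa|h(V)|^2=c|V|^4,\label{e:E1}\\
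q(V)\langle V,F\rangle+\kappa h(V)\langle F,V\rangle=0,\label{e:E2}\\
\bigl\langle(S'+2\kappa\psi A)\bar V,V\bigr\rangle=0,\label{e:E3}\\
-\psi''=4SS^*-2SA^*+(4\kappa-2)AA^*+\kappa\psi\psi^*+(\kappa-1)FF^*+2cI,
 \label{e:E4}\\
F'=\phi\bar F-\kappa\psi F,\label{e:E5}\\
K=c+(1+\kappa)|F|^2.\label{e:E6}
\end{gather}
\end{proposition}

\begin{proof}
The curvature matrix of \eqref{e:chern} is
\begin{equation}\label{e:curvature}
d\omega+\omega\wedge\omega=
\begin{pmatrix}
K\theta^0\wedge\bar\theta^0-b^*\wedge b&-(\cD b)^*\\
\cD b&\Theta\,\theta^0\wedge\bar\theta^0-b\wedge b^*
\end{pmatrix},
\end{equation}
where, by \eqref{e:structure} and \eqref{e:bianchi},
\[
\cD b=\theta^0\wedge\phi'\bar\theta+\bar\theta^0\wedge\phi\bar\phi\theta
 +(F'-\phi\bar F)\,\theta^0\wedge\bar\theta^0 .
\]
Let $X=xe_0+V$, with $x\in\C$. Then $b(X)=0$ and
$b(\bar X)=\phi\bar V+\bar xF$. Since
$\langle\phi\bar V,V\rangle=q(V)$, one gets
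\begin{equation}\label{e:Hchern}
\begin{split}
\langle R^c(X,\bar X)X,X\rangle
={}&K|x|^4-|x|^2|\phi\bar V+\bar xF|^2+|x|^2\langle\Theta V,V\rangle\\
&+\bigl|q(V)+\bar x\langle F,V\rangle\bigr|^2\\
&+2\Real\Bigl(x\bigl\langle x\phi'\bar V-\bar x\phi\bar\phi V
   +|x|^2(F'-\phi\bar F),V\bigr\rangle\Bigr).
\end{split}
\end{equation}
If $Y=ye_0+W$, with $W$ vertical, then \eqref{e:torsion} reads
\begin{equation}\label{e:TXY}
T(X,Y)=\bigl(y\langle V,F\rangle-\langle W,2A\bar V+\bar xF\rangle\bigr)e_0
 +x\psi W-y\psi V,
\end{equation}
and hence
\begin{equation}\label{e:tau}
|\tau_X|^2=\bigl|\bar x\langle V,F\rangle-h(V)\bigr|^2
 +\bigl|\bar x\psi^*V-2xA\bar V-|x|^2F\bigr|^2 .
\end{equation}

By Lemma \ref{l:H}, the expression \eqref{e:Hchern} minus $\kappa$ times
\eqref{e:tau} equals $c(|x|^2+|V|^2)^2$. This identity splits according to
the types in $x$ and $\bar x$. The coefficients of $1$, $x$, $x^2$ and
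$x^2\bar x^2$ give \eqref{e:E1}, \eqref{e:E2}, \eqref{e:E3} and
\eqref{e:E6}. The coefficient of $x^2\bar x$ gives
\[
\langle F'-\phi\bar F+\kappa\psi F,V\rangle
 -\langle(\phi+2\kappa A)\bar V,F\rangle=0 .
\]
Both summands are antilinear in $V$, and the second one equals
$\langle(\phi+2\kappa A)^\tp\bar F,V\rangle$. Therefore
\begin{equation}\label{e:E5full}
F'=\phi\bar F-\kappa\psi F+(\phi+2\kappa A)^\tp\bar F .
\end{equation}
The coefficient of $x\bar x$ is an identity between Hermitian forms in $V$:
\[
\Theta-\phi^\tp\bar\phi-\phi\bar\phi-\phi^\tp\phi^*
 +(1-\kappa)FF^*-\kappa\psi\psi^*-4\kappa AA^*=2cI .
\]
Substitute here the value of $\Theta$ in \eqref{e:bianchi}. As
$\bar\phi=S^*-A^*$ and $\phi^*=S^*+A^*$,
\[
2\phi\bar\phi+\phi^\tp(\bar\phi+\phi^*)=4SS^*-2SA^*-2AA^*,
\]
and \eqref{e:E4} follows.

It remains to see that the last summand in \eqref{e:E5full} is zero. This
is a consequence of Lemmas \ref{l:czero} and \ref{l:F} below, which show
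that $F=0$ everywhere or $\phi=0$ everywhere. Their proofs use only
\eqref{e:E1}, \eqref{e:E2}, \eqref{e:E4} and \eqref{e:E6}.
\end{proof}

\section{Classification}

The system in Proposition \ref{p:system} will now be solved. The outcome is
the following:

\begin{theorem}\label{t:classification}
Let $M$ be a Hermitian torus bundle over a curve, of dimension $n\geq3$.
The holomorphic sectional curvature of $D^r_s$ is constant if and only if
one of these conditions holds:
\begin{enumerate}
\item $g$ is a flat K\"ahler metric.
\item $\kappa=0$ and the Chern connection is flat.
\item $\kappa=\frac12$ and the Levi-Civita connection is flat.
\item $\kappa=1$ and the Bismut connection is flat.
\end{enumerate}
In every case the constant is zero.
\end{theorem}

Each of the four conditions is sufficient, by Lemma \ref{l:H}. For the
converse, assume in the rest of the section that $D^r_s$ has constant
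holomorphic sectional curvature $c$. Notice that, at a point where
$F\ne0$, equation \eqref{e:E2} implies
\begin{equation}\label{e:qh}
|q(V)|=\kappa|h(V)|
\end{equation}
for any $V$ with $\langle V,F\rangle\ne0$, and hence for any $V$.

\begin{lemma}\label{l:czero}
The constant $c$ is zero, and
\begin{equation}\label{e:integral}
\int_C\Bigl(4|S|^2+(4\kappa-2)|A|^2+\kappa|\psi|^2+(\kappa-1)|F|^2\Bigr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
At each point, $q(V)$ is a quadratic form in $\bar V$ in $k\geq2$
variables, so it vanishes at some $V_0\ne0$. Then \eqref{e:E1} gives
$c\leq0$.

Suppose that $c<0$. By \eqref{e:E1}, $\kappa>0$ and $h(V)\ne0$ for all
$V\ne0$. Hence \eqref{e:qh} fails for $V_0$, so $F=0$ everywhere, and
$K=c<0$ by \eqref{e:E6}. On the other hand, the numerical range
$\{h(V):|V|=1\}$ of $\psi$ is convex (Toeplitz--Hausdorff theorem), so it
contains the average $\frac1k\tr\psi$ of the diagonal entries. Therefore
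$(\tr\psi)\theta^0$ is a $(1,0)$-form without zeros on $C$, and the Euler
characteristic of $C$ is zero. This contradicts the Gauss--Bonnet theorem.

Thus $c=0$. Since $\tr SA^*=0$ and
$d\bigl((\tr\psi)\theta^0\bigr)=-(\tr\psi'')\,\theta^0\wedge\bar\theta^0$,
equation \eqref{e:integral} is obtained by integrating the trace of
\eqref{e:E4}.
\end{proof}

\begin{lemma}\label{l:F}
\begin{enumerate}
\item If $\kappa=0$, then $\phi=0$ and $F=0$.
\item If $\kappa=1$, then $\phi=0$ and $\psi=0$.
\item If $\kappa\ne0,1$, then $F=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa=0$, \eqref{e:E1} gives $S=0$, and then \eqref{e:integral} gives
$A=0$ and $F=0$. Part (2) is immediate from \eqref{e:integral}.

Let $\kappa\ne0,1$. On the open set where $F\ne0$, \eqref{e:E1} and
\eqref{e:qh} give $(\kappa^2-\kappa)|h(V)|^2=0$ for all $V$. Hence $\psi$
and $S$ vanish on this set, and \eqref{e:E4} reduces there to
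\[
(4\kappa-2)AA^*=(1-\kappa)FF^* .
\]
The matrix on the left has even rank, because $A$ is skew-symmetric, and
the one on the right has rank one. So the set is empty.
\end{proof}

For $0<\kappa<\frac12$ the integrand in \eqref{e:integral} has no sign,
even when $F=0$. A local argument takes care of this range.

\begin{lemma}\label{l:A}
If $0<\kappa<\frac12$, then $A=0$.
\end{lemma}

\begin{proof}
Here $F=0$ and $K=0$, so the coframe can be chosen with $\alpha_0=0$.
Suppose that $A\ne0$ on a nonempty open set. If $\psi$ vanished identically
on it, so would $S$ by \eqref{e:E1}, and then \eqref{e:E4} would give
$A=0$. Hence, on a smaller open set, both $A$ and $\psi$ are nowhere zero.

In \eqref{e:E1}, $V$ and $Z=\bar V$ may be treated as independent
variables:
\[
(Z^\tp SZ)(V^\tp\bar SV)=\kappa\,(Z^\tp\psi V)(Z^\tp\psi^*V).
\]
No irreducible factor of the left side involves both $Z$ and $V$. Thus the
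bilinear form $Z^\tp\psi V$ is reducible, which means that $\psi$ has rank
one. Locally, $\psi=uv^*$ for smooth nowhere zero columns $u$ and $v$, and
unique factorization gives $Z^\tp SZ=\mu(Z^\tp u)(Z^\tp v)$, with
$|\mu|^2=\kappa$. Multiplying $u$ and $v$ by a common function of modulus
one, it can be assumed that $\mu=\sqrt\kappa$. Therefore
\begin{equation}\label{e:uv}
\psi=uv^*,\qquad S=\frac\mu2(uv^\tp+vu^\tp),\qquad
\psi''=u''v^*+u(v')^*,
\end{equation}
where $du+\alpha u=u'\theta^0+u''\bar\theta^0$, and likewise for $v$.

Let $w$ be orthogonal to $u$ and $v$. Then $\psi^*w=0$, $S^*w=0$ and
$\langle\psi''w,w\rangle=0$, so \eqref{e:E4} gives $A^*w=0$. Hence the
image of $A$ lies in the span of $u$ and $v$. As $A$ is skew-symmetric and
nonzero, $u$ and $v$ are linearly independent and
\[
A=\nu(uv^\tp-vu^\tp)
\]
for some function $\nu$.

For two columns $y,z$, denote by $y\cdot z$ the polynomial
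$(Z^\tp y)(Z^\tp z)$. The symmetric part of the second equation in
\eqref{e:bianchi}, and equation \eqref{e:E3}, become
\begin{align*}
\mu(u''\cdot v+u\cdot v'')&=-(\phi\bar u)\cdot v,\\
\mu(u'\cdot v+u\cdot v')&=2\kappa\nu\,u\cdot
   \bigl(|v|^2u-\langle u,v\rangle v\bigr).
\end{align*}
Reduce the first one modulo $Z^\tp u$ and the second one modulo $Z^\tp v$.
Since $\phi\bar u\in(\frac\mu2-\nu)|u|^2v+\C u$, the result is
\[
u''\in\Bigl(\frac\nu\mu-\frac12\Bigr)|u|^2v+\C u,\qquad
v'\in2\mu\nu|v|^2u+\C v .
\]
Then \eqref{e:uv} gives
\[
\psi''\in 2\mu\bar\nu|v|^2uu^*
  +\Bigl(\frac\nu\mu-\frac12\Bigr)|u|^2vv^*+\C uv^* .
\]
The matrices $P=|v|^2uu^*$, $Q=|u|^2vv^*$, $uv^*$ and $vu^*$ are linearly
independent. Modulo the last two,
\[
4SS^*\equiv\kappa(P+Q),\quad 2SA^*\equiv\mu\bar\nu(P-Q),\quad
AA^*\equiv|\nu|^2(P+Q),\quad \psi\psi^*=P .
\]
So the coefficients of $P$ and $Q$ in \eqref{e:E4} give
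\begin{align*}
(2-4\kappa)|\nu|^2&=2\kappa+\mu\bar\nu,\\
(2-4\kappa)|\nu|^2&=\kappa+\mu\bar\nu+\frac\nu\mu-\frac12 .
\end{align*}
By subtraction, $\nu=\mu(\kappa+\frac12)$, and the first equation turns
into
\[
(2-4\kappa)\Bigl(\kappa+\frac12\Bigr)^2=\kappa+\frac52 .
\]
This is impossible, since the left side is less than $2$ for
$0<\kappa<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classification}]
Let $\kappa=0$. By Lemma \ref{l:F}, $b=0$. Then $K=0$ by \eqref{e:E6}, and
$\Theta=-\psi''=0$ by \eqref{e:bianchi} and \eqref{e:E4}. Hence the Chern
curvature \eqref{e:curvature} is zero.

Let $\kappa\ne0,\frac12,1$. Then $F=0$, and \eqref{e:integral} gives
$\phi=0$ and $\psi=0$; Lemma \ref{l:A} is used here if $\kappa<\frac12$. So
$K=0$ and $\Theta=0$, and both the torsion \eqref{e:torsion} and the
curvature \eqref{e:curvature} vanish. The metric is K\"ahler and flat.

Let $\kappa=\frac12$. Again $F=0$ and $K=0$, while \eqref{e:integral} gives
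$S=0$ and $\psi=0$. The second equation in \eqref{e:structure} and its
conjugate can be written as
\[
d\begin{pmatrix}\theta\\ \bar\theta\end{pmatrix}
=-\hat\alpha\wedge\begin{pmatrix}\theta\\ \bar\theta\end{pmatrix},\qquad
\hat\alpha=\begin{pmatrix}\alpha&-A\theta^0\\
 -\bar A\bar\theta^0&\bar\alpha\end{pmatrix}.
\]
The matrix $\hat\alpha$ is skew-Hermitian because $A^\tp=-A$. Thus
$\alpha_0$ and $\hat\alpha$ define a real metric connection without
torsion, which must be $\nabla^g$. As $\hat\alpha$ comes from the base, its
curvature has the form $\hat\Theta\,\theta^0\wedge\bar\theta^0$, and
differentiation of the displayed equation gives $\hat\Theta=0$. Hence
$\nabla^g$ is flat.

Finally, let $\kappa=1$, so that $\phi=0$ and $\psi=0$. By
\eqref{e:bianchi}, $\Theta=0$, and the coframe can be chosen with
$\alpha=0$. By \eqref{e:E5} the entries of $F$ are then antiholomorphic.
Thus $|F|^2$ is subharmonic on the compact surface $C$, so it is constant,
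and this forces the entries of $F$ to be constant. After a constant unitary
change, $F=(\lambda,0,\ldots,0)^\tp$ with $\lambda\geq0$. Now
\[
d\theta^1=\lambda\,\theta^0\wedge\bar\theta^0,\qquad K=2\lambda^2,\qquad
T=-\lambda\,(\theta^0\wedge\theta^1)\,e_0 .
\]
By \eqref{e:gammabeta} and \eqref{e:chern}, the matrix of
$\nabla^b=\nabla^c+2\gamma$ is zero except for its upper left entry, which
is $\alpha_0-\lambda(\theta^1-\bar\theta^1)$. The differential of this form
is $(K-2\lambda^2)\,\theta^0\wedge\bar\theta^0=0$, so $\nabla^b$ is flat.
\end{proof}

For the Levi-Civita and Bismut connections, Theorem \ref{t:classification}
confirms \cite[Conjectures 2 and 3]{ChenZheng2} in this class:

\begin{corollary}
On a Hermitian torus bundle over a curve, of dimension $n\geq3$, each of
the connections $\nabla^c$, $\nabla^g$ and $\nabla^b$ has constant
holomorphic sectional curvature if and only if it is flat. \qed
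\end{corollary}

\section{Counterexamples}

In the third case of Theorem \ref{t:classification} the flat connection is
$\nabla^g$, and it need not be $D^r_s$. This is where the conjecture fails.

\begin{theorem}\label{t:counterexample}
For any $n\geq3$ there is a compact Hermitian manifold of dimension $n$,
whose metric is not K\"ahler, on which every canonical connection $D^r_s$
with
\[
(1-r+rs)^2+s^2=2\qquad\text{and}\qquad 1-r+rs\ne1
\]
has zero holomorphic sectional curvature and is not flat. In particular,
this holds for the Gauduchon connections with $r=1\pm\sqrt2$.
\end{theorem}

\begin{proof}
The manifold is one of the warped tori in \cite{BSV} (see also \cite{KYZ};
complex structures of this kind go back to Blanchard \cite{Blanchard}). Let
$C$ be an elliptic curve, with linear coordinate $z$, and let $f$ be a
nonconstant meromorphic function on $C$. On $M=C\times(\C/\Z[i])^{n-1}$,
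with linear coordinates $w_1,\ldots,w_{n-1}$ in the second factor, consider
the forms
\[
\theta^0=dz,\qquad
\theta^1=\frac{dw_1+f\,d\bar w_2}{\rho},\qquad
\theta^2=\frac{dw_2-f\,d\bar w_1}{\rho},\qquad
\theta^j=dw_j\quad(j\geq3),
\]
where $\rho=\sqrt{1+|f|^2}$. Once multiplied by $|f|/f$, the forms
$\theta^1$ and $\theta^2$ extend smoothly across the poles of $f$. A direct
expansion shows that
\[
\sum_{j=0}^{n-1}|\theta^j|^2=|dz|^2+\sum_{j=1}^{n-1}|dw_j|^2 .
\]
Hence the $\theta^j$'s form a unitary coframe of $(1,0)$-forms for an
almost complex structure $J$ on $M$ and a flat Riemannian metric $g$.

Using $\rho\,d\bar w_1=\bar\theta^1-\bar f\theta^2$ and
$\rho\,d\bar w_2=\bar\theta^2+\bar f\theta^1$, one finds
\[
d\theta^1=\sigma\wedge\theta^1+\nu\,\theta^0\wedge\bar\theta^2,\qquad
d\theta^2=\sigma\wedge\theta^2-\nu\,\theta^0\wedge\bar\theta^1,
\]
with
\[
\sigma=\frac{\bar f\,df-f\,d\bar f}{2\rho^2},\qquad
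\nu=\frac1{\rho^2}\,\frac{df}{dz}.
\]
There are no terms of type $(0,2)$, so $J$ is integrable away from the
poles of $f$, and by continuity everywhere. Thus $M$ is a Hermitian torus
bundle over $C$. In the notation of \eqref{e:structure}, $\psi$, $S$ and
$F$ vanish, and the only nonzero entries of $A$ are $A_{12}=-A_{21}=\nu$.
By \eqref{e:TXY},
\[
T=2\bar\nu\,(\theta^1\wedge\theta^2)\,e_0 .
\]
As $f$ is not constant, $\nu$ is not identically zero, and $g$ is not
K\"ahler.

Let $D=D^r_s$ be as in the statement, so that $\kappa=\frac12$ and $t\ne1$.
By Lemma \ref{l:H}, $D$ has the same holomorphic sectional curvature as the
flat connection $\nabla^g$. Hence $H^D=0$.

On the other hand, \eqref{e:chern} gives
\[
\nabla^c_{e_1}e_2=\bar\nu e_0,\qquad \nabla^c_{\bar e_1}e_0=-\nu e_2,
\qquad\nabla^c_{\bar e_1}e_2=0,
\]
while \eqref{e:gammabeta} gives $\beta_{e_1}=\beta_{\bar e_1}=0$ and
\[
\gamma_{e_1}e_2=-\bar\nu e_0,\qquad \gamma_{\bar e_1}e_0=\nu e_2,
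\qquad\gamma_{\bar e_1}e_2=0 .
\]
The fields $e_1$ and $\bar e_1$ are vertical and translation invariant, so
they commute, and $\nu$ is constant along the fibres. Therefore, by
\eqref{e:ts},
\[
R^D(e_1,\bar e_1)e_2=-D_{\bar e_1}D_{e_1}e_2
 =-(1-t)\bar\nu\,D_{\bar e_1}e_0=(1-t)^2|\nu|^2e_2,
\]
and $D$ is not flat.
\end{proof}

The only canonical connections with $\kappa=\frac12$ left out by the
condition $t\ne1$ are $\nabla^g$ and its conjugate
$-J\circ\nabla^g\circ J$. Both are flat on the manifolds above.

The other two exceptional cases of Theorem \ref{t:classification} are
realized by classical manifolds.

\begin{example} {\bf (Iwasawa manifold)}

The holomorphic coframe $\theta^0=dz$, $\theta^1=dw_1$,
$\theta^2=dw_2-z\,dw_1$ descends to the quotient of the complex Heisenberg
group by its lattice of Gaussian integer points. Declare it to be unitary.
The coordinate $z$ makes this quotient a Hermitian torus bundle over
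$\C/\Z[i]$, with $\omega=0$ in \eqref{e:chern} and $\psi\ne0$. Its metric
is Chern flat and not K\"ahler.
\end{example}

\begin{example} {\bf (Hopf surface)}

The quotient of $\C^2\setminus\{0\}$ by the map $z\mapsto2z$, with the
metric $|dz|^2/|z|^2$, is a principal bundle of elliptic curves over the
projective line. It is isometric to $SU(2)\times U(1)$ with a bi-invariant
metric, and it is well known to be Bismut flat and not K\"ahler.
\end{example}

Products with flat complex tori provide such examples for every $n\geq3$.
Together with Theorems \ref{t:classification} and \ref{t:counterexample},
they give:

\begin{corollary}\label{c:values}
Let $n\geq3$. There is a Hermitian torus bundle over a curve, of dimension
$n$, whose metric is not K\"ahler and on which $D^r_s$ has constant
holomorphic sectional curvature, if and only if
\[
(1-r+rs)^2+s^2\in\{0,2,4\}.\qquad\qed
\]
\end{corollary}

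\begin{remark}
Corollary \ref{c:values} suggests a way to amend the conjecture: a compact
Hermitian manifold on which $D^r_s$ has constant holomorphic sectional
curvature $c$ should be K\"ahler, unless $c=0$ and
$\kappa\in\{0,\frac12,1\}$. None of these three values can be omitted. The
amended statement has been proved above only for Hermitian torus bundles
over curves.
\end{remark}

\end{document}
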